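\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[The $F$-representation type of flag varieties]{Frobenius contraction and the $F$-representation type of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

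\begin{abstract}
We show that flag varieties in characteristic $p$ need not have finite $F$-representation type. For $N$ and $p$ large, the Frobenius direct images $F^r_*\cO$ on $SL_N/B$ have infinitely many non-isomorphic indecomposable summands. If all line bundles are allowed, summands of unbounded rank appear already on $SL_6/B$, for every $p\geq5$. The summands are obtained by iterating the Frobenius contraction of $B$-modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic $p>0$, $G$ a simply connected semisimple group over $\kk$, $B$ a Borel subgroup, $X=G/B$, and $F$ the Frobenius endomorphism of $X$. At the end of \cite{GK2}, Gros and Kaneda show that, for $p$ at least the Coxeter number, the line bundle $\cL(-\rho)$ splits off $F^r_*\cO_X$ for all $r\geq1$, as $\cO_X$ does. One would like the complete list of indecomposable summands of these bundles. The first question is whether this list, for all $r$ together, is finite. When it is, $X$ is said to have \emph{globally finite $F$-representation type} \cite{H}, after the corresponding notion for rings of Smith and Van den Bergh \cite{SV}. We prove in this article that the list can be infinite.

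\subsection{}
Finiteness is known for smooth toric varieties \cite{T}, for quadrics \cite{La,A}, and for the flag varieties of types $A_2$ and $B_2$ \cite{S}. Raedschelders, \v Spenko and Van den Bergh \cite{RSV} proved it for the Grassmannians of planes in $\kk^n$ and their coordinate rings when $p\geq\max(n-2,3)$; Lyle \cite{Ly} computed the multiplicities. On a general $G/P$, the summands of rank one were determined by R\c aczka \cite{Ra}. Negative results are known for many non-Fano varieties \cite{M} and for certain modular invariants of finite groups \cite{HS}. We know of none in the literature for a flag variety.

\begin{teo}\label{main}
\begin{itemize}
\item[{\rm(i)}] Suppose that $p\geq5$ and that the Dynkin diagram of $G$ contains $A_5$. For every $r\geq1$ there is a line bundle $\cL_r$ on $X$ such that $F^r_*\cL_r$ has an indecomposable summand of rank at least $r$.
\item[{\rm(ii)}] There is an integer $p_0$ such that, if $p\geq p_0$ and the Dynkin diagram of $G$ contains $A_{2600}$, the bundles $F^r_*\cO_X$, $r\geq1$, have infinitely many non-isomorphic indecomposable summands.
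\end{itemize}
\end{teo}

It follows (\ref{rings}) that finite $F$-representation type fails for the total coordinate ring of $X$ in case (i), and for every homogeneous coordinate ring of $X$ in case (ii). We have not tried to optimize the bounds in (ii). The argument leaves open $p=2,3$, the groups $SL_4$ and $SL_5$, and the Grassmannians.

Our tool is the Frobenius contraction of \cite{Li,GK1,GK2}, which we apply to $B$-modules in \S2. We then treat $GL_6$ in detail (\S3 and \S4). Five weight spaces of a $B$-module form a representation of the four subspace quiver, and a suitable contraction acts on it as a universal extension in the sense of Ringel \cite{Ri}. Alternating two such contractions gives larger and larger indecomposables, but requires a twist by a line bundle at each step. In \S5 and \S6 we replace these twists by untwisted contractions in a larger group. The theorem and its corollary are deduced in \S7.

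\section{Contraction of $B$-modules}

\subsection{}
Until \S7, $G=GL_n$, $T$ is the diagonal torus, $B=TU$ the lower triangular Borel subgroup, and $W=S_n$. Everything applies equally to products of such groups. Modules are finite dimensional, and we follow the notation of \cite{J}. Weights are elements of $\ZZ^n=\bigoplus\ZZ\ep_i$, with the usual scalar product, and $\rho=(n-1,\dots,1,0)$. For $i<j$ we write $(ij)$ for the root $\ep_i-\ep_j$, and $e_{ij},f_{ij}$ for the matrix units of weights $(ij)$ and $-(ij)$. We put $e_i=e_{i,i+1}$ and $f_i=f_{i,i+1}$.

There is an automorphism of $G$ preserving $B$ and $T$ with $\ep_i\mapsto-\ep_{n+1-i}$. The words ``by symmetry'' refer to it.

For a $B$-module $M$, let $\cL(M)$ be the associated bundle on $G/B$ and $\cE(M)=\cL(M\otimes\kk_{-\rho})$. We write $\cE\prec\cF$ when $\cE$ is a direct summand of a finite sum of copies of $\cF$.

\subsection{}
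Let $\St=L((p-1)\rho)$, with highest weight vector $v_+$, and put
\[
M^\phi=\Hom_{B_1}(\St,M\otimes\kk_{(p-1)\rho})^{[-1]}.
\]
As $\St$ is free on $v_+$ over $\Dist(U_1)$, the map $h\mapsto h(v_+)$ identifies $(M^\phi)_\omega$ with $M_{p\omega}$. Since $f_i^{(p)}v_+=0$,
\[
(f_i^{(p)}h)(v_+)=\sum_{s<p}(-1)^s\binom ps f_i^{(p)}h(v_+)=f_i^{(p)}h(v_+).
\]
Thus $f_i$ acts on $M^\phi$ as $f_i^{(p)}$ acts on $M$, and $M^\phi$ is the Frobenius contraction of $M$. For $G$-modules this description is due to Donkin \cite[2.1]{GK3}. A root vector $f_\beta$ acts on $M^\phi$ through an iterated commutator $\phi(f_\beta)$ of the $f_i^{(p)}$, whose image under the Frobenius morphism is $f_\beta$.

\subsection{}\label{C}
Fix weights $\lambda$ and $\delta$. Let $V$ be the simple $G$-module with extremal weight $\Lambda=p\delta-\lambda$, and put $C(M)=(V\otimes M)^\phi$. This functor is exact, and
\begin{equation}\label{Cmu}
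C(\kk_\mu)_\omega=V_{p\omega-\mu}.
\end{equation}

\begin{prop}\label{Phi}
The functor $C$ has a direct summand $\Phi=\Phi_{\lambda,\delta}$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\Phi(\kk_\mu)=C(\kk_\mu)$ if $\mu\in W\lambda+p\ZZ^n$, and $\Phi(\kk_\mu)=0$ otherwise.
\item[{\rm(ii)}] $\cE(\Phi(M))\prec F_*\cE(M)$.
\item[{\rm(iii)}] If $M$ extends to a $G$-module, so does $\Phi(M)$.
\end{itemize}
\end{prop}

By the linkage principle \cite[II.6.17]{J}, the composition factors $L(\eta)$ of $\St\otimes V^*$ with $\eta+\rho\in W\lambda+p\ZZ^n$ form a direct summand $Q$. Put $\tilde M=M\otimes\kk_{(p-1)\rho}$ and
\[
\Phi(M)=\Hom_{B_1}(Q,\tilde M)^{[-1]}=\Hom_{G_1}(Q,\ind_B^{G_1B}\tilde M)^{[-1]}.
\]
Then (i) follows from the linkage principle for $G_1$ \cite[II.9.15]{J}.

The group $G_1$ acts $\cO$-linearly on $F_*\cL(\tilde M)=F_*\cE(M)\otimes\cL(\rho)$, whose fibre at the base point is $\ind_B^{G_1B}\tilde M$. Hence $\cL(\Phi(M))=\Hom_{G_1}(Q,F_*\cL(\tilde M))$, and (ii) follows because $Q$ is projective over $G_1$ (compare \cite{CK}). For a $G$-module $M$ we have $\ind_B^{G_1B}\tilde M=M\otimes\St$, which gives (iii).

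\begin{lem}\label{pattern}
Let $M$ be a $B$-module, $\mu$ a weight, and $i<j$.
\begin{itemize}
\item[{\rm(i)}] If $M_{\mu-(tj)}=0$ for $i<t<j$, then $f_{ij}=f_{j-1}\cdots f_i$ on $M_\mu$.
\item[{\rm(ii)}] If $M_{\mu-(it)}=0$ for $i<t<j$, then $f_{ij}=\pm f_i\cdots f_{j-1}$ on $M_\mu$.
\end{itemize}
In either case an element of $\Dist(U)$ of weight $-(ij)$ acts on $M_\mu$ as a multiple of $f_{ij}$, with a scalar independent of $M$.
\end{lem}

The products $f_{it_1}f_{t_1t_2}\cdots f_{t_sj}$ form a basis of this weight space of $\Dist(U)$. In case (i), all of them except $f_{ij}$ kill $M_\mu$. The coefficient of $f_{ij}$ in $f_{j-1}\cdots f_i$ is $1$, as one sees on the natural module. Case (ii) follows by symmetry.

\begin{lem}\label{ident}
Let $i<t<j$, let $Y$ be a module for the corresponding subgroup $GL_3\cdot T$, and put $A_{it}=\sum_{s\geq0}(-1)^sf_{it}^{(s)}e_{it}^{(s)}$. Let $\eta$ be a weight and $d=\eta_i-\eta_t$.
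\begin{itemize}
\item[{\rm(i)}] If $d\geq0$, each eigenvalue of $A_{it}$ on $Y_\eta$ has the form $(-1)^s\binom{d+s}{s}$, where $s\geq0$ and $\eta+s(it)$ is a weight of $Y$.
\item[{\rm(ii)}] If $x\in Y_\eta$ is killed by $e_{it}^{(s)}$ and $e_{ij}^{(s)}$ for all $s>0$, then
\begin{align}
f_{tj}^{(p)}f_{it}^{(p)}x&=A_{it}f_{ij}^{(p)}x,\label{id1}\\
e_{ij}^{(p)}f_{tj}^{(p)}f_{it}^{(p)}x&=\sum_{s=0}^p(-1)^s\binom{d-s}{p-s}f_{tj}^{(s)}e_{tj}^{(s)}x.\label{id2}
\end{align}
\end{itemize}
\end{lem}

For (i), pass to composition factors for the $SL_2$ of the root $(it)$. If $v$ is a highest weight vector of weight $d+2s$, then $A_{it}$ multiplies $f_{it}^{(s)}v$ by
\[
\sum_u(-1)^u\binom su\binom{d+s+u}{u}=\binom{-d-1}{s}=(-1)^s\binom{d+s}{s}.
\]
For (ii), the commutation rules give
\begin{align*}
f_{tj}^{(p)}f_{it}^{(p)}&=\sum_sf_{it}^{(s)}f_{ij}^{(p-s)}f_{tj}^{(s)},&
e_{it}^{(s)}f_{ij}^{(p)}x&=(-1)^sf_{ij}^{(p-s)}f_{tj}^{(s)}x,\\
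e_{ij}^{(p)}f_{tj}^{(p)}&=\sum_sf_{tj}^{(s)}e_{it}^{(p-s)}e_{ij}^{(s)},&
e_{ij}^{(s)}f_{it}^{(p)}x&=(-1)^sf_{it}^{(p-s)}e_{tj}^{(s)}x.
\end{align*}
The first line proves \eqref{id1}. The second proves \eqref{id2}, since $e_{tj}^{(s)}x$ is a highest weight vector of weight $d-s$ for the root $(it)$.

\begin{lem}\label{test}
Let $i<j$ with $\Lambda_i-\Lambda_j=p-1$. Suppose that $\Lambda_j-\Lambda_t$ is positive and prime to $p$ for $i<t<j$. Let $E$ be the natural module of the block $GL_{j-i+1}$ on the indices $i,\dots,j$, viewed as a $B$-module, and let $M=E^*\otimes\kk_{\lambda+\ep_j}$. Then $f_{j-1}\cdots f_i$ is injective on $C(M)_\delta$.
\end{lem}

We have $C(M)_\delta=Y_\eta$ with $Y=V\otimes E^*$ and $\eta=\Lambda-\ep_j$. Among the weights of $V$, the sum of the coordinates over $\{u:\Lambda_u\geq\Lambda_i\}$ is maximal at $\Lambda$. Hence each $x\in Y_\eta$ is killed by $e_{it}^{(s)}$ for $i<t\leq j$ and $s>0$. Repeated use of \eqref{id1} gives
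\[
f_{j-1}^{(p)}\cdots f_i^{(p)}x=A_{i,i+1}\cdots A_{i,j-1}f_{ij}^{(p)}x.
\]
As $\eta_i-\eta_j=p$, we have $e_{ij}^{(p)}f_{ij}^{(p)}x=x$.

Put $\eta'=\eta-p(ij)$ and let $i<t<j$. Summing coordinates over $\{u:\Lambda_u\geq\Lambda_j\}$ shows that $\eta'+s(it)$ is not a weight of $Y$ for $s\geq2$. By \ref{ident}(i), the only possible eigenvalues of $A_{it}$ on $Y_{\eta'}$ are $1$ and $\Lambda_t-\Lambda_j$. Both are nonzero.

\section{The case $GL_6$: four subspaces}

\subsection{}
Consider the quiver with a source $0$ and one arrow to each of four sinks $1,2,3,4$. A $B$-module $M$, a weight $\gamma$ and four positive roots $\beta_1,\dots,\beta_4$ define a representation
\[
R_\gamma(M)=\bigl(f_{\beta_s}:M_\gamma\to M_{\gamma-\beta_s}\bigr)_{1\leq s\leq4}.
\]
For any representation $R$, put $\partial R=\sum_{s=1}^4\dim R_s-2\dim R_0$. We call $R$ \emph{good of size $r$} if
\[
\dim R_0=r,\qquad \dim R_1+\dim R_2=r+1,\qquad \dim R_3+\dim R_4=r,
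\]
and $\partial S>0$ for every nonzero subrepresentation $S$. As $\partial R=1$, a good representation is indecomposable. The simple representation at the sink $1$ is good of size $0$.

\begin{lem}\label{grow}
Let $R\subset R'$ be representations with $R_1=R'_1$ and $R_2=R'_2$. Suppose that $R'_0\to R_1\oplus R_2$ is surjective, and that $R'_0/R_0\to R'_s/R_s$ is injective for $s=3,4$. If $R$ has a good summand of size $r$, then $R'$, with the sinks $1,2$ and $3,4$ exchanged, has a good summand of size $r+1$.
\end{lem}

Let $Z$ have $\kk$ at $0,3,4$ and zero at $1,2$, with identity maps. For any $P$, the spaces $\Hom(Z,P)$ and $\Ext^1(Z,P)$ are the kernel and cokernel of $P_0\to P_1\oplus P_2$. The quotient $R'/R$ is the sum of some $Z^m$ and of simple projectives. The latter split off $R'$, and we discard them. As $\Ext^1(Z,R')=0$, the connecting map $\kk^m\to\Ext^1(Z,R)$ is surjective.

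Write $R=P\oplus P'$ with $P$ good. Quotients of $Z$ have $\partial\leq0$, so $\Hom(Z,P)=0$ and $\Ext^1(Z,P)$ is a line. Choose a basis of $\kk^m$ whose first vector maps to a generator of this line and whose other vectors map into $\Ext^1(Z,P')$. This shows that the nonsplit extension $\tilde P$ of $Z$ by $P$ is a summand of $R'$.

Subrepresentations of $Z$ have $\partial\geq0$, with equality only for $0$ and $Z$. A nonzero $S\subset\tilde P$ with $\partial S\leq0$ would therefore meet $P$ trivially and split the extension. So $\tilde P$ is good after the exchange.

\begin{lem}\label{rank}
Suppose that, for each $s$, $\langle\gamma,\beta_s\rangle=1$ and $M$ has no weight in $\gamma+\ZZ\beta_s$ other than $\gamma$ and $\gamma-\beta_s$. If $R_\gamma(M)$ has a good summand of size $r\geq1$, then $\cL(M)$ has an indecomposable summand of rank at least $r$.
\end{lem}

Restrict a vector bundle on $G/B$ to the $T$-stable curve $\mathbb P^1$ through the base point attached to $\beta_s$. The sum of the line bundles of positive degree is a canonical subbundle. We thus obtain four subspaces $H_s$ of the fibre at the base point, in a way compatible with direct sums.

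For $\cL(M)$ the fibre is $M$. The $H_s$ are $T$-stable, so the system $(M;H_s)$ is the sum of its weight components. Under $T$ and the root subgroup of $-\beta_s$, the summand $M_\gamma\oplus M_{\gamma-\beta_s}$ is a sum of copies of $\kk_\gamma$, of $\kk_{\gamma-\beta_s}$ and of the natural module of $SL_2$. These give $\cO(1)$, $\cO(-1)$ and $\cO^2$. Hence $H_s\cap M_\gamma$ is the kernel of $f_{\beta_s}$.

The four maps of a good $P$ of size $r\geq1$ are surjective, so their kernels form an indecomposable system of subspaces of $P_0$. This system is a summand of $(M;H_s)$, and the Krull--Schmidt theorem concludes.

\section{The case $GL_6$: summands of large rank}

\subsection{}\label{data}
In this section $n=6$ and $p\geq5$. Let $(a,a',b,b')$ be either $(1,2,5,6)$ or $(2,1,6,5)$. A prime on a weight, a root or a representation $R$ refers to the other choice. Put $I=\{a,4,b\}$, $J=\{a',3,b'\}$, $W_0=S_I\times S_J$, and
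\[
\beta_1=(a4),\qquad\beta_2=(3b'),\qquad\beta_3=(a'3),\qquad\beta_4=(4b).
\]
Define weights by the following table.
\[
\begin{array}{c|cccccc}
\text{index}&a'&3&a&b'&4&b\\ \hline
\gamma&2&1&3&0&2&1\\
\lambda&0&-1&2&-2&1&0\\
\delta&3&2&2&1&1&0\\
\Lambda=p\delta-\lambda&3p&2p+1&2p-2&p+2&p-1&0
\end{array}
\]
Then $\gamma'=\delta-(34)$. The symmetry fixes these weights up to multiples of the determinant. It exchanges $\beta_1$ with $\beta_2$, and $\beta_3$ with $\beta_4$.

Let $\Pi$ be the set of weights in the convex hull of $W\delta$. They are the weights of sum $9$ with entries in $[0,3]$, at most one entry $3$ and at most one entry $0$. Let $\Omega$ be the set of weights with entries in $[-2,2]$, from which we remove $W\lambda\setminus W_0\lambda$ and the five weights
\begin{equation}\label{five}
\lambda+\ep_i-\ep_j,\qquad (i,j)=(4,3),\ (4,a'),\ (a,a'),\ (b,3),\ (b,b').
\end{equation}
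Put $\nu=\lambda-\gamma$; it equals $-1$ on $I$ and $-2$ on $J$.

\begin{lem}\label{twist}
We have $\Pi+\nu\subset\Omega$.
\end{lem}

Let $\mu\in\Pi$ with $\mu+\nu\in W\lambda$. The entry $2$ of $\mu+\nu$ lies in $I$ and comes from an entry $3$ of $\mu$. The entry $1$ then cannot lie in $J$. Likewise $-2$ and $-1$ lie in $J$, so $\mu+\nu\in W_0\lambda$. For the pairs in \eqref{five} we have $\gamma_i\geq\gamma_j$, so $\gamma+\ep_i-\ep_j$ is too long to lie in $\Pi$.

\begin{prop}\label{step}
Let $M$ be a $B$-module with weights in $\Omega$, and $M'=\Phi_{\lambda,\delta}(M)$. Then $M'$ has weights in $\Pi$. If $R_\lambda(M)$ has a good summand of size $r$, then $R'_{\gamma'}(M')$ has a good summand of size $r+1$.
\end{prop}

The composition factors of $M$ not killed by $\Phi$ are of the form $\kk_{y\lambda}$ with $y\in W_0$. As $\Phi$ is exact, each assertion of injectivity, surjectivity or exactness below may be checked on these, using \eqref{Cmu}. Every weight $\eta$ of $V$ satisfies
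\begin{equation}\label{bounds}
0\leq\eta_i\leq3p,\qquad p-1\leq\eta_i+\eta_j\leq5p+1\quad(i\neq j).
\end{equation}
This implies that $M'$ has weights in $\Pi$. We now verify the hypotheses of \ref{grow}.

\smallskip
(a) \emph{$R_\delta(M')$ is isomorphic to $R_\lambda(M)$.}
Order the indices as in the table. Then $\Lambda$ is dominant, and $\lambda-y\lambda$ is a nonzero sum of positive roots for $y\neq1$. So $p\delta-y\lambda=\Lambda+\lambda-y\lambda$ is a weight of $V$ only for $y=1$. Hence, for $w\in W_0$, the natural projection $M'_{w\delta}\to V_{w\Lambda}\otimes M_{w\lambda}$ is bijective.

For $\beta=\beta_s$, the map $f_\beta:M'_\delta\to M'_{\delta-\beta}$ thus becomes a map $M_\lambda\to M_{\lambda-\beta}$, natural in $M$. By Yoneda's lemma it is given by an element of $\Dist(U)$. By \eqref{five} and \ref{pattern} it equals $c_\beta f_\beta$, with a scalar $c_\beta$ independent of $M$.

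It remains to see that $c_\beta\neq0$. By symmetry we may assume that $\beta=(ij)$ is $(a'3)$ or $(3b')$. For $i<t<j$ the difference $\Lambda_j-\Lambda_t$ is $3$ or $p+2$, so \ref{test} applies. The module $M$ of that lemma has weights in $\Pi+\nu$. By \ref{pattern}(i), $f_\beta=f_{j-1}\cdots f_i$ on the line $\Phi(M)_\delta\subset C(M)_\delta$, so it is nonzero there.

\smallskip
(b) \emph{An embedding.}
The operators $f_{a3}$ and $f_3^{(2)}$ vanish on $M'_\delta$, since their targets have weights outside $\Pi$. On $M'_\delta$ we therefore have
\[
f_{a3}f_3=-f_{a4},\qquad f_{a'4}f_3=f_3^{(2)}f_{a'3},
\]
and the symmetric relations. These define a morphism from $R_\delta(M')$ to the representation with source $M'_{\gamma'}$ and roots $\beta'_3,\beta'_4,\beta'_1,\beta'_2$. It is $f_3$ at the source, $\pm1$ at the first two sinks, and $\pm f_3^{(2)}$ at the last two.

It is injective. Indeed, the extremal vectors of weights $\Lambda$ and $s_{\beta_3}\Lambda$ are highest weight vectors of weights $p+2$ and $2p+1$ for the root $(34)$, and $\binom{p+2}{p}\equiv\binom{2p+1}{2p}\equiv1 \pmod p$.

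\smallskip
(c) \emph{The map $M'_{\gamma'}\to M'_{\delta-\beta_1}\oplus M'_{\delta-\beta_2}$ is surjective.}
For $M=\kk_{y\lambda}$ the target vanishes unless $y$ is $s_{\beta_1}$ or $s_{\beta_2}$. By symmetry take $y=s_{\beta_1}$. The target is spanned by a vector $v$ of weight $y\Lambda$, which is a lowest weight vector of weight $-p-2$ for the root $(a3)$. The vector $x=e_{a3}^{(p)}v$ lies in $M'_{\gamma'}$, and $f_{a3}^{(p)}x=v$. This settles the case $a=2$.

If $a=1$, then $f_{13}$ acts on $M'_{\gamma'}$ as $\pm f_1^{(p)}f_2^{(p)}$ by \ref{pattern}(ii). The second coordinate of the weight of $x$ is $3p$, so $f_1^{(s)}x=0$ for $s>0$. Hence $f_1^{(p)}f_2^{(p)}x=\pm f_{13}^{(p)}x=\pm v$.

\smallskip
(d) \emph{The complex $M'_\delta\to M'_{\gamma'}\oplus M'_{\delta-\beta_3}\to M'_{\gamma'-(a'4)}$ given by {\rm(b)} is exact.}
Let $M=\kk_{y\lambda}$ and $\eta=p\gamma'-y\lambda$, so that $M'_{\gamma'}=V_\eta$. If $V_\eta=0$, the claim follows from (b). Otherwise \eqref{bounds} forces $(y\lambda)_{a'}=(y\lambda)_b=0$. Then $M'_{\delta-\beta_3}=0$, and
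\[
\eta_{a'}=3p,\quad\eta_3=p+u,\quad\eta_a=2p-3+m,\quad\eta_4=2p-m,\qquad u,m\in\{1,2\}.
\]
By \ref{pattern}(i), we must show that a vector $x\in V_\eta$ with $f_3^{(p)}\cdots f_{a'}^{(p)}x=0$ lies in the image of $f_3^{(p)}$. As $\eta_{a'}=3p$, we may apply \ref{ident}(ii) to $x$ with $i=a'$.

We first claim that $f_3^{(p)}f_{a'3}^{(p)}x=0$. For $a'=2$ this is the hypothesis. For $a'=1$, \eqref{id1} gives $A_{12}f_3^{(p)}f_{13}^{(p)}x=0$. On the weight space of $\eta-p(14)$, the integers in \ref{ident}(i) satisfy $d=3-m$ and, by \eqref{bounds} for the indices $1,4$, also $s\leq m+1$. So $d+s\leq4<p$, and $A_{12}$ is invertible there. The claim follows.

Now apply \eqref{id2} with $(i,t,j)=(a',3,4)$ and $d=2p-u$. For $u=1$ it reads $x=f_3^{(p)}e_3^{(p)}x$, as required. For $u=2$ it reads
\[
x=f_3^{(p-1)}e_3^{(p-1)}x+f_3^{(p)}e_3^{(p)}x.
\]
By \eqref{bounds}, $e_3^{(p)}x=0$, and $z=e_3^{(p-1)}x$ is killed by all $e_3^{(s)}$, $s>0$. It has weight $p+m$ for the root $(34)$. So $z=\binom{p+m}{p-1}z=0$, and $x=0$.

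\smallskip
Assertion (d) and its symmetric counterpart are the injectivity hypotheses of \ref{grow}. That lemma now proves the proposition.

\begin{cor}\label{six}
Theorem {\rm\ref{main}(i)} holds for $SL_6$. One may take $\cL_r=\cL(\mu_r)$, where
\[
\mu_r=\gamma-\beta_1-\rho+(\nu+p\nu'+p^2\nu+p^3\nu'+\cdots)
\]
and the parenthesis has $r$ terms.
\end{cor}

Put $M_0=\kk_{\gamma-\beta_1}$ and $M_{r+1}=\Phi_{\lambda,\delta}(M_r\otimes\kk_\nu)$, alternating the two choices of \ref{data}. By \ref{twist} and \ref{step}, $M_r$ has weights in $\Pi$ and its quiver representation has a good summand of size $r$. By \ref{Phi}(ii) and the projection formula, $\cE(M_r)\prec F^r_*\cL(\mu_r)$. Now apply \ref{rank}.

\section{Contraction and the Bruhat order}

\subsection{}\label{poset}
The twist by $\nu$ served to remove the weights of $W\lambda\setminus W_0\lambda$. To remove them without a twist, we return to $GL_n$ and study extremal weight spaces.

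Let $\cC_\lambda$ be the category of $B$-modules with weights in the convex hull of $W\lambda$. Give $W\lambda$ the Bruhat order, with the dominant weight smallest. For $\mu\in W\lambda$, let $D_\mu$ be the $B$-submodule generated by the extremal vector of weight $\mu$ in the Weyl module. Then $D_{\mu'}\subset D_\mu$ exactly when $\mu\leq\mu'$. By a theorem of Polo (see \cite[Ch.~3]{vdK} for the dual statement), $D_\mu$ is the projective cover of $\kk_\mu$ in $\cC_\lambda$.

The spaces $M_\mu=\Hom_B(D_\mu,M)$ therefore form a representation $\ex(M)$ of the ordered set $W\lambda$, that is, a functor from it to vector spaces. The functor $\ex$ identifies the category of these representations with the quotient of $\cC_\lambda$ by the modules having no weight in $W\lambda$. If $\langle\mu,\beta\rangle=1$, the map from $\mu$ to $\mu-\beta$ is $f_\beta$ up to a nonzero scalar. If $M$ is a $G$-module, then $\ex(M)$ is constant, since a sum of Weyl modules maps to $M$ bijectively on extremal weight spaces.

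We shall use only finitely many pairs $(\lambda,\delta)$, all independent of $p$, and we assume $p$ large compared with them. Then $\Phi_{\lambda,\delta}$ maps $\cC_\lambda$ to $\cC_\delta$ and kills the modules of $\cC_\lambda$ with no weight in $W\lambda$. So it induces an exact functor $\Phi$ from representations of $W\lambda$ to representations of $W\delta$.

We write $N\leadsto N'$ if $N'$ is obtained from $N$ by applying such functors and taking direct summands, finitely many times. If $N$ is a summand of $\ex(M)$, then $N'$ is a summand of some $\ex(M')$ with $\cE(M')\prec F^r_*\cE(M)$ for some $r$.

We say that $\mu\in W\lambda$ \emph{contributes} to $\omega\in W\delta$ if $V_{p\omega-\mu}\neq0$. Comparing lengths shows that this implies
\begin{equation}\label{norm}
\langle\omega,\mu\rangle\geq\langle\delta,\lambda\rangle.
\end{equation}

\begin{lem}\label{pull}
Suppose that $\lambda$ and $\delta$ lie in the same closed chamber.
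\begin{itemize}
\item[{\rm(i)}] If $\delta$ is regular, $\Phi$ is the inverse image under the projection $W\delta\to W\lambda$.
\item[{\rm(ii)}] Let $\lambda$ be regular and let $\delta$ lie on exactly one wall. Write $\omega^-<\omega^+$ for the elements of $W\lambda$ above $\omega\in W\delta$. Then $\Phi$ is the direct sum of the inverse images under $\omega\mapsto\omega^-$ and $\omega\mapsto\omega^+$.
\end{itemize}
\end{lem}

By \eqref{norm}, $\mu$ contributes to $\omega$ exactly when $(\mu,\omega)$ is conjugate to $(\lambda,\delta)$, and then with multiplicity one. By \ref{Phi}(iii), $\Phi$ sends the constant representation $\kk$ to a constant one, with value $K$ say. The indecomposable projectives are the subrepresentations $P_\mu\subset\kk$ supported on $\{\mu'\geq\mu\}$, and the maps between them are multiples of inclusions. So $\Phi$ is determined by the subspaces $\Phi(P_\mu)_\omega\subset K$, whose dimensions we know. In case (i), $\dim K=1$, which suffices.

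In case (ii), $\dim K=2$. The space $\Phi(P_\mu)_\omega$ is $K$ if $\mu\leq\omega^-$, and zero if $\mu\not\leq\omega^+$. Otherwise it is the line $K_\omega=\Phi(P_{\omega^+})_\omega$. Let $\chi=s\omega>\omega$ with $s$ a simple reflection. Then $\chi^-$ and $\omega^+$ are distinct and have the same length, so $K_\omega\subset\Phi(P_{\omega^+})_\chi=K_\chi$. All the lines $K_\omega$ thus coincide, and any complement gives the splitting.

\begin{lem}\label{face}
Let $\xi\in\ZZ^n$ be such that $\xi_i>\xi_j$ implies $\lambda_i>\lambda_j$ and $\delta_i>\delta_j$. Let $L$ be the centralizer of the cocharacter $\xi$, with Weyl group $W_L$.
\begin{itemize}
\item[{\rm(i)}] If $\mu$ contributes to $w\delta$, then $\mu\in wW_L\lambda$.
\item[{\rm(ii)}] For $M$ in $\cC_\lambda$ or $\cC_\delta$, let $M^\xi$ be the sum of its weight spaces on the face of the convex hull where $\xi$ is maximal. Let $\Phi_L$ be the functor $\Phi_{\lambda,\delta}$ of $L$. Then $\Phi(M)^\xi\simeq\Phi_L(M^\xi)$ as $(B\cap L)$-modules, for $M\in\cC_\lambda$.
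\end{itemize}
\end{lem}

Each of $\lambda,\delta,\Lambda$ maximizes $\xi$ on its orbit. In (i) we have $\langle pw\delta-\mu,w\xi\rangle\leq\langle\Lambda,\xi\rangle$. Hence $\langle w^{-1}\mu,\xi\rangle\geq\langle\lambda,\xi\rangle$, which is the assertion.

For (ii), the top part $V^\xi$ of $V$ is a simple $L$-module \cite[II.2.11]{J}, and $C(M)^\xi=C_L(M^\xi)$ as $T$-modules. Let $\beta$ be a simple root of $L$. Expand $\phi(f_\beta)$ in a Poincar\'e--Birkhoff--Witt basis in which the root vectors raising $\xi$ stand on the right. Every monomial other than $f_\beta^{(p)}$ kills $V^\xi\otimes M^\xi$. Applying the Frobenius morphism shows that $f_\beta^{(p)}$ has coefficient $1$. So the two actions of $f_\beta$ agree. As $p$ is large, so do the two actions of $B\cap L$.

Finally, the natural map $\Phi(M)^\xi\to C(M)^\xi\to\Phi_L(M^\xi)$ is bijective for one-dimensional $M$ by \ref{Phi}(i), and hence for all $M$.

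\subsection{}
We identify $W\rho$ with the set of words $w=w_1\dots w_n$ in the distinct letters $1,\dots,n$, the coordinate of index $w_k$ being $n-k$. The \emph{support} of a representation $N$ is the set of $w$ with $N_w\neq0$. A \emph{sorting map} puts the letters in two given adjacent positions in increasing order, or in decreasing order. By \ref{pull},
\begin{equation}\label{sort}
N\leadsto g^*N\quad\text{for every composite $g$ of sorting maps.}
\end{equation}
Each of the next three lemmas has a symmetric counterpart, in which words are read from the right.

\begin{lem}\label{move}
Let $x$ be a letter and $k<l$. If $w_k=x$, let $\tilde w$ be obtained from $w$ by moving $x$ to position $l$. Suppose that $x$ has position at most $k$ in every word of the support of $N$. Then $N\leadsto N'$, where:
\begin{itemize}
\item[{\rm(i)}] each word of the support of $N'$ agrees outside the positions $[k,l]$ with a word of the support of $N$;
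\item[{\rm(ii)}] $N'_{\tilde w}=N_w$, and each map $N'_{\tilde w}\to N'_{\tilde v}$ is a scalar multiple of the map $N_w\to N_v$, taken to be zero if $w\not\leq v$;
\item[{\rm(iii)}] the scalar is nonzero if $v>w$ is obtained by exchanging adjacent letters $i<j$, different from $x$, in either of two cases: both are outside the positions $[k,l]$; or both are inside, and no letter $t\neq x$ in these positions satisfies $i<t<j$.
\end{itemize}
\end{lem}

Take $N'=\Phi_{w,\tilde w}(N)$. This functor does not depend on $w$, since the pairs $(w,\tilde w)$ are all conjugate. Assertion (i) is \ref{face}(i).

A word of the support that contributes to $\tilde w$ has $x$ within $[k,l]$, hence in position $k$. By \eqref{norm} and the rearrangement inequality, it is $w$. So $N\mapsto N'_{\tilde w}$ is isomorphic to evaluation at $w$ on the category of representations considered. Yoneda's lemma gives (ii), with scalars independent of $N$.

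For (iii), take $N=(\kk\xrightarrow{\sim}\kk)$ supported on $\{w,v\}$. Choose $\xi$ constant on the letters in positions $[k,l]$ and on $\{i,j\}$, and otherwise strictly decreasing along $w$. By \ref{face}(ii) we may compute in $L$. The only index that can lie between $i$ and $j$ in their block of $L$ is $x$. It precedes $i$ in $w$ and follows $j$ in $\tilde w$, so \ref{test} applies. The module $M$ of that lemma satisfies $\ex(M)=N$. We conclude by \ref{pattern}(i), as in \ref{step}(a).

\begin{lem}\label{cut}
Suppose that $x$ has position at most $k$ in every word of the support of $N$. Let $w\leq v$ with $w_k=v_k=x$. If $w$ and $v$ have different numbers of letters less than $x$ in their first $k$ positions, then $N_w\to N_v$ is zero.
\end{lem}

Let $r_w(i,t)$ be the number of letters at most $t$ among $w_1,\dots,w_i$. The relation $w\leq v$ means that $d=r_w-r_v$ is nonnegative, and $d(k,x)>0$ by hypothesis. Let $y>x$ be minimal with $d(k,y)=0$. Then $y$ comes after position $k$ in $w$. Let $l>k$ be minimal with $x<w_l\leq y$. For $k\leq i<l$ and $x\leq t<y$ we have
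\[
d(i,t)\geq d(i,t)-d(i,y)\geq d(k,t)-d(k,y)>0.
\]
The word $u$ obtained by exchanging $w_k$ and $w_l$ thus satisfies $w\leq u\leq v$. The map factors through $N_u=0$.

\begin{lem}\label{select}
Let $A$ be a set of $k$ letters containing $t$ and $t+1$. There is a composite $g$ of sorting maps with the following property. The first $k$ letters of $g(w)$ form $A$ if and only if those of $w$ do and $w_{k+1}>t$; in that case $g$ merely puts them in increasing order. The same holds with the condition $w_{k+1}<t$.
\end{lem}

Let $t$ be the $i$-th smallest element of $A$. Define $g$ in four stages. Sort the first $k$ letters; move the $i$-th of them, say $z$, to position $k$; put positions $k,k+1$ in increasing order; sort the first $k$ letters again.

Suppose that $g(w)$ begins with $A$. If the third stage made an exchange, then $z\notin A$ would exceed exactly $i$ elements of $A$. This would give $t<z<t+1$. So there was no exchange, which proves the first assertion. For the second, use the $(i+1)$-th letter and decreasing order.

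\section{The case of a fixed line bundle}

\subsection{}
Take $n=51$. Put $\bar s=10s-9$ for $1\leq s\leq6$, and $x_s=10s-4$ for $1\leq s\leq5$. Thus one $x_s$ lies between any two consecutive barred letters. The other letters form two sets of twenty,
\[
A=\{x_s\pm3,\ x_s\pm4\},\qquad A'=\{x_s\pm1,\ x_s\pm2\}.
\]
We transport the notation of \ref{data} to the barred letters, and put
\[
w^0=A\ x_5x_4x_3x_2x_1\ \bar a\,\bar4\,\bar b\ \bar a'\,\bar3\,\bar b'\ A',
\]
with $A$ and $A'$ written in increasing order.

If the letters of $I$ appear in increasing order in $w$, and those of $J$ too, let $R_w(N)$ be the restriction of $N$ to $w$ and the four words $s_{\beta_i}w$. We call $N$ \emph{pinned at $w$} if every word of its support begins with the set $A$, ends with the set $A'$, and has each $x_s$ in the same position as $w$ has.

\begin{prop}\label{cycle}
Suppose that $N$ is pinned at $w^0$ and that $R_{w^0}(N)$ has a good summand of size $r$. Then $N\leadsto N'$, where $N'$ satisfies the same hypotheses for $r+1$ and the other choice in {\rm\ref{data}}.
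\end{prop}

(a) \emph{We first arrange that the first three barred letters form $I$ in every word of the support, without changing $R_{w^0}(N)$.}

Use \ref{move} to move $x_1$ past the first three barred letters. Consider the words with $x_1$ in its new position. For such a word, let $c_1$ be the number of its first three barred letters that are less than $x_1$. By \ref{cut}, maps between words with different $c_1$ vanish.

Next move $x_1$ past the other three barred letters, so that it stands just before $A'$. By \ref{move}(ii) this vanishing persists.

Now apply \eqref{sort} and the symmetric form of \ref{select} twice, with the pairs $\{x_1-2,x_1-1\}$ and $\{x_1+1,x_1+2\}$ of $A'$. Only words with $x_1$ just before $A'$ remain in the support. By \ref{move}(ii), they come from words of the original support by moving $x_1$ and reordering $A'$. The result is therefore pinned at the new base word, and it is the direct sum of its parts with fixed $c_1$.

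The five distinguished words have the same $c_1$, and we keep the summand containing them. By \ref{move}(iii) their quiver representation is unchanged up to isomorphism.

Do the same with $x_2,\dots,x_5$ in turn, using a third move to pass the $x_s$ that have already arrived. The base word becomes
\[
A\ \bar a\,\bar4\,\bar b\ \bar a'\,\bar3\,\bar b'\ x_1x_2x_3x_4x_5\ A'.
\]
The five numbers $c_s$ are now constant on the support. They determine the set of the first three barred letters, which is thus $I$.

Finally, bring $x_1,\dots,x_5$ back, in this order, by the symmetric procedure with $A$ in place of $A'$. This restores the base word $w^0$. It preserves the condition just obtained and the quiver representation.

\smallskip
(b) \emph{We apply {\rm\ref{step}}.}
Extend $\lambda,\delta,\gamma'$ to $\ZZ^{51}$ by common values on the unbarred letters. Take these values strictly decreasing along $w^0$, greater than $3$ before the barred letters, and less than $-2$ after them. Then $\lambda$ lies in the closed chamber of $w^0$, on the single wall given by the third and fourth barred positions.

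In each of the five distinguished words, the third barred letter exceeds the fourth. So the inverse image of $N$ under $\omega\mapsto\omega^+$ has the same quiver representation. By \ref{pull}(ii) we may pass to it. Write it as $\ex(M)$ with $M\in\cC_\lambda$.

Let $\xi$ be zero on the barred letters and equal to $\lambda$ elsewhere, so that $L$ is the product of $GL_6$ and a torus. By (a), the extremal weights of $M^\xi$ lie in $W_0\lambda$. The weights \eqref{five} are too long to occur. Hence $M^\xi$ has weights in $\Omega$. By \ref{face}(ii) and \ref{step}, $R'_{\gamma'}(\Phi_{\lambda,\delta}M)$ has a good summand of size $r+1$.

\smallskip
(c) \emph{We return to $W\rho$.}
Use \ref{pull}(i) to pull $\ex(\Phi_{\lambda,\delta}M)$ back to $W\rho$. The result is pinned by \ref{face}(i). The new quiver representation is found at the word $v$ that agrees with $w^0$ outside the barred positions and has barred part $\bar a'\,\bar4\,\bar a\,\bar b'\,\bar3\,\bar b$.

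The base word for the other choice has barred part $\bar a'\,\bar4\,\bar b'\,\bar a\,\bar3\,\bar b$. Let $g$ put the third and fourth barred positions in increasing order. It sends this base word to $v$, and its four neighbours to the $s_{\beta'_i}v$. The inverse image under $g$ is the required $N'$.

\begin{cor}\label{fixed}
There is $\mu\in W\rho$ such that, for $p$ large, the bundles $F^r_*\cL(\mu-\rho)$ on $GL_{51}/B$ have indecomposable summands of unbounded rank.
\end{cor}

Take $\mu=s_{\beta_1}w^0$. Then $\ex(\kk_\mu)$ satisfies the hypotheses of \ref{cycle} with $r=0$. Iterating that proposition uses only finitely many pairs $(\lambda,\delta)$, so a single lower bound on $p$ suffices. We conclude by \ref{poset} and \ref{rank}.

\section{The general case}

\begin{lem}\label{restrict}
Let $\mathbb G_m$ act on a smooth projective variety $Z$, and let $Y$ be a component of the fixed locus. Let $\cD$ be the determinant of the part of positive weight of the conormal bundle of $Y$. For every equivariant line bundle $\cM$ on $Z$, the bundle $F^r_*(\cM|_Y\otimes\cD^{-1})\otimes\cD$ is a direct summand of $(F^r_*\cM)|_Y$.
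\end{lem}

Put $q=p^r$ and let $\mathcal I$ be the ideal of $Y$. The $\cO_Y$-module $(F^r_*\cM)|_Y=F^r_*(\cM/\mathcal I^{[q]}\cM)$ is the direct sum of its weight components. The graded sheaf of the $\mathcal I$-adic filtration of $\cM/\mathcal I^{[q]}\cM$ is $\cM|_Y$ tensored with the symmetric algebra of $\mathcal I/\mathcal I^2$ modulo $q$-th powers. Its component of largest weight is the line bundle $\cM|_Y\otimes\cD^{q-1}$. The projection formula concludes.

\subsection{}
We now prove Theorem \ref{main}. Let $Y\subset G/B$ be the flag variety of a standard Levi subgroup. It is a fixed component of a cocharacter whose conormal weights are all negative, and every line bundle on $Y$ extends to $G/B$. By \ref{restrict} and the Krull--Schmidt theorem, it suffices to treat $SL_6$ in (i) and $SL_{2601}$ in (ii). The first case is \ref{six}.

For the second, let $n=51$, and let $Z$ be the variety of flags of subspaces of dimensions $n,2n,\dots$ in $\kk^{n^2}$. Let $\cM$ be the $n$-th power of the product of its $n-1$ Pl\"ucker line bundles, so that $\omega_Z=\cM^{-2}$.

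We first note that $\cM^{-1}$ is a summand of $F_*\cO_Z$ (compare \cite{Ra}). By duality, composition
\[
\Hom(F_*\cO_Z,\cM^{-1})\otimes\Hom(\cM^{-1},F_*\cO_Z)\to\kk
\]
is the multiplication $H^0(\cM^{p-2})\otimes H^0(\cM^p)\to H^0(\omega_Z^{1-p})$ followed by the trace. The multiplication is surjective \cite[3.1.2]{BK}, and the trace is nonzero because $Z$ is Frobenius split \cite[2.2.5]{BK}.

Next write $\kk^{n^2}=\kk^n\oplus H_1\oplus\dots\oplus H_n$ with $\dim H_j=n-1$. Embed the variety $Y$ of complete flags $(V_j)$ of $\kk^n$ in $Z$ by
\[
V_j\mapsto V_j\oplus H_1\oplus\dots\oplus H_j.
\]
Let $\mu$ be as in \ref{fixed}; its entries lie in $[0,n-1]$. Let $\mathbb G_m$ act trivially on $\kk^n$ and with distinct nonzero weights on $\bigoplus H_j$, exactly $\mu_j$ of the weights on $H_j$ being positive. Then $Y$ is a fixed component.

A weight line $h\subset H_j$ contributes $h\otimes(\kk^n/V_j)^*$ and $h^*\otimes V_{j-1}$ to the conormal bundle. The remaining part of this bundle is trivial. Identify $Y$ with $GL_n/B$ so that $\det V_j^*$ corresponds to the $j$-th fundamental weight. The coefficient of this weight in $\cM^{-1}|_Y\otimes\cD^{-1}$ is
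\[
-n+\mu_j+(n-1-\mu_{j+1})=\mu_j-\mu_{j+1}-1.
\]
So this line bundle is $\cL(\mu-\rho)$. By \ref{restrict}, $F^r_*\cL(\mu-\rho)\otimes\cD$ is a summand of $(F^{r+1}_*\cO_Z)|_Y$. By \ref{fixed}, the $F^r_*\cO_Z$ have indecomposable summands of unbounded rank.

Finally, the projection $\pi:X=SL_{n^2}/B\to Z$ satisfies $\pi_*F^r_*\cO_X=F^r_*\cO_Z$. A finite list of indecomposable summands on $X$ would give one on $Z$. This proves (ii).

\begin{cor}\label{rings}
\begin{itemize}
\item[{\rm(i)}] Under the hypotheses of {\rm\ref{main}(i)}, the ring $\kk[G/U]=\bigoplus_\mu H^0(X,\cL(\mu))$ does not have finite $F$-representation type.
\item[{\rm(ii)}] Under the hypotheses of {\rm\ref{main}(ii)}, neither does $\bigoplus_{d\geq0}H^0(X,\cL^d)$, for any ample line bundle $\cL$.
\end{itemize}
\end{cor}

For (i), let $\cF$ be an indecomposable summand of $F^r_*\cL_r$. Then $\bigoplus_\mu H^0(X,\cF\otimes\cL(\mu))$ is a multigraded summand of $F^r_*\kk[G/U]$ of the same rank. Its endomorphisms of degree zero form the local ring $\mathrm{End}(\cF)$. A finite dimensional algebra graded by a lattice is local when its part of degree zero is local \cite{GG}. Apply this to the endomorphism algebra modulo the maximal ideal of the vertex: the module stays indecomposable after completion there. These modules have unbounded rank, which proves (i).

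For (ii), finite $F$-representation type would leave only finitely many indecomposable summands $\cF$ of the $F^r_*\cO_X$, up to twist by powers of $\cL$. Every such summand satisfies $H^0(X,\cF\otimes\cL^{-1})=H^{\dim X}(X,\cF)=0$. Only finitely many twists of a nonzero bundle have both properties. This contradicts \ref{main}(ii).

\end{document}
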